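\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ip}[2]{\langle #1,#2\rangle}
\newcommand{\nrank}{\mathrm{rk}^+}
\newcommand{\xc}{\mathrm{xc}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bR}{\mathbb{R}}

\title{A Short Proof That the Exact Bipartite Matching Polytope\\
Has Exponential Extension Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An \emph{exact matching} of a graph with red and blue edges is a perfect
matching with a prescribed number of red edges. Jia, Svensson, and Yuan proved
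that the convex hull of the exact matchings of a bipartite graph can have
extension complexity $2^{\Omega(n)}$, and that this remains true when only the
parity of the number of red edges is prescribed. We give a short elementary
proof of both results, with the explicit bound $e^{(n-4)/400}$ in the parity
case. Besides Yannakakis's factorization theorem, it uses one application of
Jensen's inequality and the fact that at most four edges of $K_5$ can pairwise
intersect. The argument also proves Rothvoss's lower bound for perfect
matchings in general graphs.
\end{abstract}

\section{Introduction}\label{sec:intro}

Few polytopes are better understood than the convex hull of the perfect
matchings of a bipartite graph, which is described by degree equations and
non-negativity. One extra constraint changes the picture. In the \emph{exact
perfect matching} problem~\cite{PY82}, every edge is red or blue, and the
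matching has to contain a given number $k$ of red edges. Mulmuley, Vazirani,
and Vazirani~\cite{MVV87} solved this problem with a randomized algorithm.
Later work on derandomizing their method, starting with~\cite{FGT16}, relied on
knowing the faces of the underlying polytope.

This led Jia, Svensson, and Yuan~\cite{JSY23} to study the exact matching
polytope of bipartite graphs. They showed that all its extended formulations
have exponential size. Their proof, the only earlier one we know of, goes
through each stage of Rothvoss's argument for general
graphs~\cite{Rothvoss17} and needs further constructions to cope with the
colors. The purpose of this paper is to give a direct proof that takes about
two pages.

Let $G_n$ be the bipartite multigraph on $U=\{u_1,\dots,u_n\}$ and
$V=\{v_1,\dots,v_n\}$ in which each $u_i$ is joined to each $v_j$ by one red
and one blue edge. Write $P_{n,k}$ for the convex hull of the incidence vectors
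of its perfect matchings with exactly $k$ red edges.

\begin{theorem}\label{thm:exact}
If $s:=\min\{k,n-k\}\ge 5$, then $\xc(P_{n,k})\ge e^{(s-4)/400}/s$. In
particular, for every fixed $\epsilon>0$ we have $\xc(P_{n,k})=2^{\Omega(n)}$
whenever $\epsilon n\le k\le(1-\epsilon)n$.
\end{theorem}

As in~\cite{JSY23}, the parity of the number of red edges is already
responsible for the bound. Call a perfect matching \emph{odd-red} if this
number is odd, and let $P_{G_n}$ be the convex hull of the incidence vectors of
the odd-red perfect matchings of $G_n$.

\begin{theorem}\label{thm:odd}
If $n\ge 5$, then $\xc(P_{G_n})\ge e^{(n-4)/400}$.
\end{theorem}

\begin{remark}
Forcing one red edge exhibits $P_{G_{n-1}}$ as a face of the even-red polytope
of $G_n$, so even parity is covered too. Parallel edges are not needed either;
see Section~\ref{sec:other}.
\end{remark}

\paragraph{Further related work.}
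Braun and Pokutta~\cite{BP15} recast Rothvoss's argument in terms of
information theory and extended it to approximations of the matching polytope.
Sinha~\cite{Sinha18} obtained tight bounds for the whole range of approximation
factors, and the book of Rao and Yehudayoff~\cite{RY20} presents an entropy
proof of Rothvoss's theorem. These works concern non-bipartite graphs. Among
them, Sinha's is the closest to ours, as we explain below. A recent
preprint~\cite{OpenAI26} treats semidefinite lifts of the non-bipartite
polytope by a longer argument based on matrix-valued Fourier analysis.

In the bipartite setting, N\"agele, N\"obel, and Zenklusen~\cite{NNZ26} showed
that the relaxation of $P_{G_n}$ proposed in~\cite{JSY23} is not exact in
general. We only use the validity of its inequalities. A preprint of
Du~\cite{Du26} announces a deterministic polynomial-time algorithm for
bipartite exact matching.

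\subsection{Proof Overview}

We keep the labeling inequalities of~\cite{JSY23}, but use a much simpler part
of their slack matrix. Its rows and columns are both indexed by
\emph{pairings}, that is, sets of disjoint pairs from a ground set of $2m+3$
points. Whenever $A\cup B$ is again a pairing, the entry at $(A,B)$ is, after
scaling, $m+1-|A\cup B|$. This is set up in Section~\ref{sec:slack}, after
which graphs and colors play no role.

In Section~\ref{sec:main} we take a non-negative factorization of size $r$. It
writes each entry equal to $1$ as a sum of $r$ non-negative terms, and so
attaches to it a distribution on $[r]$. These entries contain many copies of
the cube $\{-1,1\}^m$. We show that in one of the cubes, a sample from the
distribution attached to $x$ carries a constant amount of information about an
average coordinate of $x$. This forces $r$ to be exponential in $m$.

Several ingredients come from earlier work. Comparing small and larger slacks
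over a random partition, and using the zero entries to produce an intersecting
family, is Rothvoss's idea~\cite{Rothvoss17}. Blocks of size two, and the
resulting count over the ten ways to divide five points into two and three,
appear in Sinha's proof~\cite[Section~2.2]{Sinha18}. Our cubes are the usual
device for making two inputs independent in lower bounds for set
disjointness~\cite{Razborov92,BJKS04}, and we read a factorization as a random
message as in~\cite{BM13,BP15}. Lemma~\ref{lem:code} is a form of the standard
bound for classical random access codes~\cite{ANTV02}.

Our contribution is the reduction to pairings together with
Lemma~\ref{lem:local}. The earlier arguments show that a typical rectangle or
rank-one term is nearly unbiased, apply the combinatorics to the typical cases,
and bound the exceptions separately. Lemma~\ref{lem:local} instead applies the
combinatorics to coordinatewise minima of averaged factors, which gives an
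inequality with no exceptions and no error terms. Compared with~\cite{JSY23},
this removes the hyperplane separation bound, the division into good, small,
and bad triples, the entropy lemma, and the treatment of unbalanced entries.
Their random family of permutations is not needed because each of our blocks is
a single pair.

\section{Preliminaries}\label{sec:prel}

The \emph{extension complexity} $\xc(P)$ is the least number of facets of a
polytope that maps linearly onto $P$. It cannot increase when we pass to a face
of $P$, since the preimage of a face is a face.

The \emph{non-negative rank} $\nrank(S)$ of a matrix $S$ is the least $r$ for
which there are vectors $f(A),g(B)\in\bR^r_{\ge0}$ with
$S_{A,B}=\Ip{f(A)}{g(B)}$ for all rows $A$ and columns $B$. If the columns are
divided into blocks, then $\nrank(S)$ is at most the sum of the non-negative
ranks of the blocks. The only result we quote is the easy direction of
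Yannakakis's theorem.

\begin{theorem}[\cite{Yannakakis91}]\label{thm:yan}
Let $P$ be a polytope with more than one point. Take finitely many inequalities
$\Ip{c_i}{z}\ge d_i$ valid for $P$ and finitely many points $z_j\in P$. Then
the slack matrix $(\Ip{c_i}{z_j}-d_i)_{i,j}$ has non-negative rank at most
$\xc(P)$.
\end{theorem}

We write $a(t)$ for the $t$-th coordinate of $a\in\bR^r$, and $a\circ b$ and
$a\wedge b$ for the coordinatewise product and minimum. A \emph{probability
vector} is a non-negative vector whose coordinates sum to $1$. Since
$|y-z|=y+z-2\min\{y,z\}$, any two probability vectors satisfy
\begin{equation}\label{eq:tv}
  \tfrac12\|p-p'\|_1=1-\|p\wedge p'\|_1 .
\end{equation}
We abbreviate $A\cup\{q\}$ to $A+q$.

\section{Pairings in the Slack Matrix}\label{sec:slack}

Let $m\ge1$ and $N:=2m+3$. We first recall the inequalities of~\cite{JSY23} for
the graph $G_N$. A \emph{labeling} is a map $L:U\cup V\to\{0,1\}$ with
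$|L^{-1}(1)|\equiv N\pmod 2$. A red edge \emph{violates} $L$ if its ends have
different labels, and a blue edge violates $L$ if its ends have equal labels.
Let $E_L$ be the set of violating edges.

\begin{claim}[\cite{JSY23}]\label{clm:valid}
The inequality $\sum_{e\in E_L}z_e\ge1$ is valid for $P_{G_N}$.
\end{claim}
\begin{proof}
An edge $uv$ violates $L$ exactly when
$L(u)+L(v)+\mathbf 1[uv\text{ is blue}]$ is odd. Summing over a perfect
matching $M$ with $j$ red edges gives
$|M\cap E_L|\equiv|L^{-1}(1)|+(N-j)\equiv j\pmod2$. If $j$ is odd, then
$|M\cap E_L|\ge 1$.
\end{proof}

A \emph{pair} is a two-element subset of $[N]$, and a \emph{pairing} is a
possibly empty set of pairwise disjoint pairs. For pairings $A$ and $B$ we
define a labeling $L_A$ and a perfect matching $M_B$.
\begin{itemize}
\item For $\{i,j\}\in A$ with $i<j$, the map $L_A$ labels $u_i,v_i$ with $0$
and $u_j,v_j$ with $1$. For each $i$ not covered by $A$, it labels $u_i$ with
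$1$ and $v_i$ with $0$. There are exactly $N$ ones, so $L_A$ is a labeling.
\item For $\{i,j\}\in B$, the matching $M_B$ contains the blue edges $u_iv_j$
and $u_jv_i$. For each $i$ not covered by $B$, it contains the red edge
$u_iv_i$. There are $N-2|B|$ red edges, so $M_B$ is odd-red.
\end{itemize}

\begin{claim}\label{clm:count}
If $A\cup B$ is a pairing, then $|M_B\cap E_{L_A}|=N-2|A\cup B|$.
\end{claim}
\begin{proof}
Let $\{i,j\}\in B$ with $i<j$. Either this pair is in $A$, or $A$ covers
neither of its points. The labels of $(u_i,v_i,u_j,v_j)$ are therefore
$(0,0,1,1)$ or $(1,0,1,0)$, and in both cases the blue edges $u_iv_j$ and
$u_jv_i$ join different labels. So no blue edge of $M_B$ violates $L_A$. A red
edge $u_iv_i$ is in $M_B$ when $B$ does not cover $i$, and it violates $L_A$
when $A$ does not cover $i$. The violations thus correspond to the points not
covered by $A\cup B$.
\end{proof}

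Consequently the scaled slack matrix
$S_{A,B}:=\frac12(|M_B\cap E_{L_A}|-1)$ satisfies
\begin{equation}\label{eq:star}
  S_{A,B}=m+1-|A\cup B|\qquad\text{whenever $A\cup B$ is a pairing.}
\end{equation}
This property is all we need.

\begin{theorem}\label{thm:rank}
Let $m\ge1$, and let $S$ be a non-negative matrix whose rows and columns are
indexed by the pairings of $[2m+3]$. If $S$ satisfies~\eqref{eq:star}, then
$\nrank(S)\ge e^{m/200}$.
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm:exact} and~\ref{thm:odd} assuming
Theorem~\ref{thm:rank}]
For Theorem~\ref{thm:odd}, let $N$ be the odd number in $\{n-1,n\}$, so that
$m\ge(n-4)/2$. If $N=n-1$, forcing the blue edge $u_nv_n$ gives a face of
$P_{G_n}$ isomorphic to $P_{G_N}$. In either case Theorem~\ref{thm:yan} yields
\[
  \xc(P_{G_n})\ge\xc(P_{G_N})\ge\nrank(S)\ge e^{m/200}\ge e^{(n-4)/400}.
\]

For Theorem~\ref{thm:exact}, let $N$ be the odd number in $\{s-1,s\}$. Divide
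the columns of $S$ into at most $s$ blocks according to the number $j$ of red
edges of $M_B$. Since $j$ is odd, $P_{N,j}\subseteq P_{G_N}$, and by
Theorem~\ref{thm:yan} the block has non-negative rank at most $\xc(P_{N,j})$.
Moreover, $P_{N,j}$ is isomorphic to a face of $P_{n,k}$: on the other vertices
of $G_n$, force a perfect matching with $k-j\ge0$ red edges and
$(n-k)-(N-j)\ge0$ blue edges. Hence
$s\cdot\xc(P_{n,k})\ge\nrank(S)\ge e^{(s-4)/400}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:rank}}\label{sec:main}

Fix a factorization $S_{A,B}=\Ip{f(A)}{g(B)}$ with
$f(A),g(B)\in\bR^r_{\ge0}$. Section~\ref{subsec:bias} defines its biases and
derives $r\ge e^{m/200}$ from two lemmas. The lemmas are proved in
Sections~\ref{subsec:local} and~\ref{subsec:code}.

\subsection{Splits and Biases}\label{subsec:bias}

A \emph{split of size $\ell$} is an ordered partition $(C,D)$ of a pairing with
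$\ell$ pairs into two possibly empty parts. Given a split of size $m$, identify
each subset $X\subseteq C\cup D$ with the vector $x\in\{-1,1\}^{C\cup D}$ that
has $x_q=1$ exactly for $q\in X$, and put
\[
  p_x:=f(C\cup X)\circ g(D\cup X).
\]
The union of $C\cup X$ and $D\cup X$ is the pairing $C\cup D$, which has $m$
pairs. So $p_x$ is a probability vector by~\eqref{eq:star}.

\begin{definition}
A \emph{triple} $(C,D,q)$ consists of a split $(C,D)$ of size $m$ and a pair
$q\in C\cup D$. Its \emph{bias} is
$\beta(C,D,q):=\|\bE_x[x_q\,p_x]\|_1$, where $x$ is uniform in
$\{-1,1\}^{C\cup D}$.
\end{definition}

A split of size $m-1$ leaves five points of $[2m+3]$ uncovered. We call the ten
pairs of these points \emph{free}.

\begin{lemma}\label{lem:local}
For every split $(C,D)$ of size $m-1$,
\[
  \sum_{q\text{ free}}\bigl(\beta(C+q,D,q)+\beta(C,D+q,q)\bigr)\ge2 .
\]
\end{lemma}

\begin{lemma}\label{lem:code}
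Let $\lambda\ge0$, and let $p_x\in\bR^r$ be a probability vector for each
$x\in\{-1,1\}^m$. If $\sum_{i=1}^m\|\bE_x[x_i\,p_x]\|_1\ge\lambda m$ for
uniform $x$, then $r\ge e^{\lambda^2m/2}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:rank} assuming the two lemmas]
Group the triples by the split of size $m-1$ that remains when $q$ is deleted.
Each group consists of the twenty triples in one instance of
Lemma~\ref{lem:local}, so the average bias of a triple is at least $1/10$.
Every split of size $m$ occurs in exactly $m$ triples. Hence for some split the
$m$ biases sum to at least $m/10$, and Lemma~\ref{lem:code} with $\lambda=1/10$
gives $r\ge e^{m/200}$.
\end{proof}

\subsection{Contribution of Twenty Triples}\label{subsec:local}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
Let $X$ be a uniformly random subset of $C\cup D$, and put $A:=C\cup X$ and
$B:=D\cup X$. Then $A\cup B=C\cup D$ always has $m-1$ pairs. Also, $A$ and $B$
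are independent, because $A$ depends only on $X\cap D$ and $B$ only on
$X\cap C$. For free pairs $q$, define
\[
  a:=\bE f(A),\qquad a_q:=\bE f(A+q),\qquad
  b:=\bE g(B),\qquad b_q:=\bE g(B+q).
\]
By independence, $a\circ b=\bE[f(A)\circ g(B)]$, and likewise when a free pair
is added to $A$ or $B$ or both. Thus~\eqref{eq:star} gives
\begin{equation}\label{eq:values}
  \Ip ab=2,\qquad
  \Ip{a_q}{b}=\Ip{a}{b_q}=\Ip{a_q}{b_q}=1,\qquad
  \Ip{a_q}{b_{q'}}=0\ \text{ if }q\cap q'=\emptyset .
\end{equation}

Put $\hat a_q:=a_q\wedge a$ and $\hat b_q:=b_q\wedge b$. For the split
$(C+q,D)$, the mean of $p_x$ is $a_q\circ b_q$ given $x_q=1$, and $a_q\circ b$
given $x_q=-1$. For the split $(C,D+q)$, the two means are $a_q\circ b_q$ and
$a\circ b_q$. These are probability vectors, so by~\eqref{eq:tv},
\begin{align*}
  \beta(C+q,D,q)&=\tfrac12\|a_q\circ b_q-a_q\circ b\|_1
                 =1-\Ip{a_q}{\hat b_q},\\
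  \beta(C,D+q,q)&=\tfrac12\|a_q\circ b_q-a\circ b_q\|_1
                 =1-\Ip{\hat a_q}{b_q}.
\end{align*}
Expanding $\Ip{a_q-\hat a_q}{b_q-\hat b_q}\ge0$ shows that
$\Ip{a_q}{\hat b_q}+\Ip{\hat a_q}{b_q}\le1+\Ip{\hat a_q}{\hat b_q}$. Therefore
\begin{equation}\label{eq:overlap}
  \beta(C+q,D,q)+\beta(C,D+q,q)\ge1-\Ip{\hat a_q}{\hat b_q}.
\end{equation}

Now fix a coordinate $t\in[r]$, and consider the free pairs $q$ with
$\hat a_q(t)\hat b_q(t)>0$. Any two of them, $q$ and $q'$, have
$a_q(t)b_{q'}(t)>0$, so they intersect by~\eqref{eq:values}. Pairwise
intersecting pairs on five points form a star or a triangle, so there are at
most four of them. Each has $\hat a_q(t)\hat b_q(t)\le a(t)b(t)$. Summing over
$t$, we obtain
\[
  \sum_{q\text{ free}}\Ip{\hat a_q}{\hat b_q}\le4\Ip ab=8 .
\]
Adding~\eqref{eq:overlap} over the ten free pairs now gives the bound $10-8=2$.
\end{proof}

\subsection{From Bias to Rank}\label{subsec:code}

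What remains is a standard exponential moment calculation.

\begin{proof}[Proof of Lemma~\ref{lem:code}]
For $t\in[r]$, let $\sigma_t\in\{-1,1\}^m$ list the signs of the numbers
$\bE_x[x_i\,p_x(t)]$, $i\in[m]$, with zero counted as positive. The hypothesis
then says that $\bE_x\sum_tp_x(t)\Ip{\sigma_t}{x}\ge\lambda m$. The weights
$2^{-m}p_x(t)$ form a probability distribution on $\{-1,1\}^m\times[r]$. By
Jensen's inequality, and then by $p_x(t)\le1$,
\[
  e^{\lambda^2m}
  \le\bE_x\sum_{t=1}^rp_x(t)\,e^{\lambda\Ip{\sigma_t}{x}}
  \le\sum_{t=1}^r\bE_x\,e^{\lambda\Ip{\sigma_t}{x}}
  =r(\cosh\lambda)^m
  \le r\,e^{\lambda^2m/2}.\qedhere
\]
\end{proof}

This completes the proofs of Theorems~\ref{thm:exact} and~\ref{thm:odd}.

\section{Other Matching Polytopes}\label{sec:other}

We close with two more consequences of Theorem~\ref{thm:rank}. As before,
$N=2m+3\ge5$. In~\cite{JSY23}, parallel edges are removed by subdivision, which
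produces a graph with $\Theta(N^2)$ vertices. Our matchings already lie in a
simple graph with $2N$ vertices.

\begin{corollary}
The convex hull of the $N\times N$ permutation matrices of odd trace has
extension complexity at least $e^{(N-3)/400}$. For some $k$, the convex hull of
those of trace $k$ has extension complexity $2^{\Omega(N)}$.
\end{corollary}
\begin{proof}
Color the edges $u_iv_i$ of $K_{N,N}$ red and all others blue, so that the
trace counts red edges. This subgraph of $G_N$ contains every $M_B$, and
Claim~\ref{clm:valid} still applies. The first statement follows from
Theorems~\ref{thm:yan} and~\ref{thm:rank}. For the second, drop the column
$B=\emptyset$, which lowers $\nrank(S)$ by at most one. Divide the other
columns by trace into fewer than $N$ blocks, and apply Theorem~\ref{thm:yan} to
a block of largest non-negative rank.
\end{proof}

With cuts and matchings of the kind used in~\cite{Sinha18}, we also recover
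Rothvoss's theorem~\cite{Rothvoss17}.

\begin{corollary}
The perfect matching polytope of $K_{2N}$ has extension complexity at least
$e^{(N-3)/400}$.
\end{corollary}
\begin{proof}
Take $U\cup V$ as the vertex set. The set
$W_A:=\{u_i: A\text{ does not cover }i\}$ has odd size, so every perfect
matching has at least one edge in the cut $\delta(W_A)$. Let $M'_B$ consist of
$u_iu_j$ and $v_iv_j$ for $\{i,j\}\in B$, and of $u_iv_i$ for each $i$ not
covered by $B$. If $A\cup B$ is a pairing, the edges of $M'_B$ in the cut are
the edges $u_iv_i$ with $i$ not covered by $A\cup B$. Hence the matrix
$\frac12(|M'_B\cap\delta(W_A)|-1)$ satisfies~\eqref{eq:star}, and
Theorems~\ref{thm:yan} and~\ref{thm:rank} apply.
\end{proof}

\end{document}
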